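\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\zc}{\mathcal{Z}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\tc}{\mathcal{T}}
\newcommand{\ic}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title[The sharp weight for sampling at the zeroes of the GEF]{The sharp weight for sampling at the zeroes of the Gaussian entire function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buckley, Marceca and Singer proved that the zeroes of the Gaussian entire function of intensity $L/\pi>1/\pi$ satisfy a sampling inequality on the Fock space $\fc^p$ with the weight $\exp(C\sqrt{\log r}\,(\log\log r)^6)$. We remove the iterated logarithm and find the exact constant in the exponent. Almost surely, the weight $\exp(p\kappa\sqrt{\log r})$ works if $\kappa>\kappa_L$ and fails if $\kappa<\kappa_L$, where $\kappa_L$ is given by a one-dimensional variational problem. We also find the exact exponent of the failure probability. At the critical intensity $L=1$ we show that the sharp weight is a power of $r$, with exponent $\max\{p,2-p/2\}$.
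\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
A sampling inequality bounds the norm of a function by its values on a discrete set. We consider the Fock space $\fc^p$, $0<p<\infty$, which consists of the entire functions with
\[\|f\|_p^p=\frac p{2\pi}\int_\cc|f(z)|^pe^{-p|z|^2/2}\,dA(z)<\infty.\]
The samples are taken on the zero set $\zc^{(L)}$ of the Gaussian entire function (GEF)
\[F_L(z)=\sum_{j\ge0}\zeta_j\frac{(\sqrt Lz)^j}{\sqrt{j!}},\]
where the $\zeta_j$ are independent standard complex Gaussians. This set has intensity $L/\pi$, while the critical density for sampling is $1/\pi$ \cite{Se,SeWa}. Since $\zc^{(L)}$ has arbitrarily large holes, the samples must be weighted. We ask for which weights $\omega$
\begin{equation}\label{eqmain}
\|f\|_p^p\le C'\sum_{z\in\zc^{(L)}}\omega(|z|+R)\,|f(z)|^pe^{-p|z|^2/2}\qquad\text{for every }f\in\fc^p.
\end{equation}
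For $L>1$ and $p\ge1$, Buckley, Marceca and Singer \cite[Theorem 1.1]{BMS} proved \eqref{eqmain} with $\omega(r)=\exp(C\sqrt{\log r}\,(\log\log r)^6)$, outside an event of probability $e^{-c\log R\log\log R}$. They also observed that $\exp(\sqrt{\log r}/\log\log r)$ is too small.

We determine the optimal $\log\omega$ up to a factor $1+o(1)$. To describe the constant, consider the convex decreasing function
\[g(n)=\begin{cases}2/n,&0<n\le1/2,\\ 8(1-n),&1/2\le n\le1.\end{cases}\]
For $0<\alpha<1$, an \emph{$\alpha$-profile} is a measurable function $n:[0,X]\to(0,1]$, with $X<\infty$ and $\inf n>0$, such that $M(x)=\int_0^x(\alpha-n)$ is nonnegative on $[0,X]$. We associate to it the function $H(x)=\int_x^XM(u)\,du/u$, and define
\begin{equation}\label{eqJ}
J(\alpha)=\inf\Big\{\int_0^XH\,g(n)\,dx:\ n\text{ is an $\alpha$-profile},\ H(0)=1\Big\},\qquad \kappa_L=\sqrt{\frac2{J(1/L)}}.
\end{equation}

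\begin{theorem}\label{teomain}
Let $1<L<\infty$, $0<p<\infty$, $\kappa>0$ and $\omega(r)=\exp(p\kappa\sqrt{\log r})$.
\begin{enumerate}[label=(\alph*)]
\item If $\kappa>\kappa_L$, the probability that \eqref{eqmain} fails with $C'=1$ equals
\[R^{2-2\kappa^2/\kappa_L^2+o(1)},\qquad R\to\infty.\]
In particular, almost surely \eqref{eqmain} holds for all large $R$.
\item If $\kappa<\kappa_L$, then almost surely \eqref{eqmain} fails for every $C'>0$ and $R\ge1$.
\item There is $C=C(p)$ such that if $L<2$, $\kappa=C\sqrt{\log\frac e{L-1}}$ and $\log R\ge C(L-1)^{-4}$, then \eqref{eqmain} holds with $C'=1$ outside an event of probability at most $1/R$.
\end{enumerate}
\end{theorem}

\begin{rem}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item We have no closed formula for $\kappa_L$. By Lemma \ref{lemJ},
\[\kappa_L\sim\frac12\sqrt{\log\frac1{L-1}}\quad(L\to1),\qquad \frac1{\sqrt2\,L}\le\kappa_L\le\frac{\sqrt2}L\quad(L\ge2),\]
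and the lower bound $1/(\sqrt2L)$ is valid for every $L>1$.
\item Holes are not the main obstruction. By the hole asymptotics in \cite{Ni}, a reproducing kernel centred at the largest hole only corresponds to $\kappa=\sqrt2/(eL)<\kappa_L$. Our extremal functions come from exponentially tight clusters of zeroes.
\item Theorem \ref{teomain} contains \cite[Theorem 1.1]{BMS}. To get the failure probability stated there, replace $R$ by $R^{\log\log R}$ in (a). For $L<2$, use (c) with $\log R$ replaced by $\log R\log\log R+C(L-1)^{-4}$. This gives the weight $\exp(C\sqrt{\log r}\log\log r)$ with $C=C(p)$ and $\log C'\le C(L-1)^{-3}$, whereas in \cite{BMS} $\log\log C'$ is of order $(L-1)^{-1}$.
\end{enumerate}
\end{rem}

If $L<1$, then $F_L\in\fc^p$ almost surely and no weight works. The remaining case is the critical one.

\begin{theorem}\label{teocrit}
Let $L=1$, $1\le p<\infty$, $R=1$, $\omega(r)=r^\beta$ and $\beta_p=\max\{p,2-p/2\}$. If $\beta>\beta_p$, then almost surely \eqref{eqmain} holds for some finite random $C'$. If $\beta<\beta_p$, then almost surely it fails for every $C'$.
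\end{theorem}

We do not decide the endpoints $\kappa=\kappa_L$ and $\beta=\beta_p$.

\subsection{Background and related work}
Sampling sets for Fock spaces were described by Seip and Wallst\'en \cite{Se,SeWa}. For random sets, much of the literature concerns uniqueness. Chistyakov, Lyubarskii and Pastur \cite{ChLyPa} treated Poisson processes and perturbed lattices away from the critical density, and Borichev and Sodin \cite{BoSo} recently computed the excess of the Gaussian perturbed lattice at the critical density. Lyons and Zhai \cite{LyZh} showed that $\zc^{(L)}$ is a uniqueness set for $L\ge1$. The theorem of \cite{BMS} quantifies this for $L>1$ and is, to our knowledge, the best previous result on \eqref{eqmain}. Theorem \ref{teocrit} quantifies the case $L=1$.

The argument in \cite{BMS} compares the zeroes with a lattice. We use instead the joint density of the zeroes of a Taylor polynomial of the GEF, following the approach to large deviations of Zeitouni and Zelditch \cite{ZeZe} and Ghosh and Nishry \cite{GhNi}. The idea of smearing each zero at the scale of its nearest neighbour comes from the work of Lebl\'e and Serfaty on Coulomb gases \cite{LeSe}. We also use Talenti's symmetrisation argument \cite{Ta}. The role of the small clusters was suggested by the homogenisation of perforated domains \cite{CiMu}. For the use of $\bar\partial$ methods in sampling, see \cite{BeOC}.

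\subsection{Technical overview}
Consider the event that some function has weighted modulus $e^t$ near a given point and at most $1$ at the surrounding zeroes. We show, in effect, that it has probability $\exp(-(J(1/L)+o(1))t^2)$. A disc of radius $r$ offers $r^{2+o(1)}$ almost independent trials, which leads to $t\approx\kappa_L\sqrt{\log r}$.

For the upper bound, we show that such a function forces the smeared zeroes to have large Dirichlet energy. The key step is Proposition \ref{propen}. Its proof uses a test function obtained from a semilinear equation adapted to the configuration.

For the lower bound, we make the GEF nearly vanish to high order on part of a lattice and divide it by a polynomial vanishing there. In \eqref{eqJ}, $n$ is the proportion of zeroes that survive the division, $tH$ is the logarithm of the weighted modulus of the quotient, and $Hg(n)$ is the cost of the clusters.

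\subsection{Organization}
Section \ref{secpre} collects basic facts. Section \ref{secen} contains the deterministic energy estimate. The upper and lower probability bounds are in Sections \ref{secbad} and \ref{secclu}. Theorems \ref{teomain} and \ref{teocrit} are proved in Sections \ref{secmain} and \ref{seccrit}. Appendix \ref{app} contains the proof of Lemma \ref{lemJ}.

\section{Preliminaries}\label{secpre}

\subsection{Notation}
We rescale by $\sqrt L$. Thus $F=F_1$, $\zc=\zc^{(1)}$, $\alpha=1/L\in(0,1]$, and $\fc^p$ becomes the space $\fc^p_\alpha$ with
\[\|f\|^p=\frac{p\alpha}{2\pi}\int_\cc (f^*)^p\,dA,\qquad f^*(z)=|f(z)|e^{-\alpha|z|^2/2}.\]
The weight of $\lambda\in\zc$ in \eqref{eqmain} is then $\omega(\sqrt\alpha|\lambda|+R)$. We write $B_r(z)$ for open discs, $B_r=B_r(0)$ and $x_+=\max\{x,0\}$. The values of the positive constants $c,C$ may vary.

\subsection{Fock spaces}
The shift $\tc_af(z)=f(z+a)e^{-\alpha\bar az-\alpha|a|^2/2}$ satisfies $(\tc_af)^*(z)=f^*(z+a)$. Subharmonicity and Cauchy's estimates, applied to shifts of an entire function $f$, give for $|z-w|\le1$
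\begin{equation}\label{eqloc}
f^*(z)^p\le C_p\int_{B_1(z)}(f^*)^p\,dA,\qquad |f^*(z)-f^*(w)|\le C|z-w|\sup_{B_2(z)}f^*.
\end{equation}
For $\Phi\in C_c^\infty(\cc)$, let $v(z)=\frac1\pi\int\frac{e^{\alpha\bar w(z-w)}}{z-w}\bar\partial\Phi(w)\,dA(w)$. Then $\Phi-v$ is entire and
\begin{equation}\label{eqdbar}
v^*(z)\le\frac1\pi\int_\cc\frac{e^{-\alpha|z-w|^2/2}}{|z-w|}(\bar\partial\Phi)^*(w)\,dA(w).
\end{equation}

\subsection{The Gaussian entire function}
Put $F^\sharp(z)=|F(z)|e^{-|z|^2/2}$. Shifts of $F$ are always taken with $\alpha=1$. The function
\[\tc_aF(z)=\sum_{j\ge0}\zeta_j(a)\frac{z^j}{\sqrt{j!}}\]
has the same law as $F$, see \cite{HKPV}. Hence $\sup_{B_1(a)}F^\sharp\le\sum_j|\zeta_j(a)|/\sqrt{j!}$ has a subgaussian tail. A union bound over $a\in b+\zz^2$ shows that for $b\in\cc$ and $s\ge C$,
\begin{equation}\label{eqsup}
\pp\big(F^\sharp(z)\le s+|z-b|\text{ for all }z\in\cc\big)\ge1-e^{-cs^2}.
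\end{equation}

\subsection{The variational constant}
Replacing $n(x)$ by $n(x/\ell)$ multiplies $H(0)$ by $\ell$ and $\int Hg(n)$ by $\ell^2$. So every $\alpha$-profile satisfies
\begin{equation}\label{eqhom}
\int_0^XH\,g(n)\,dx\ge J(\alpha)H(0)^2.
\end{equation}

\begin{lemma}\label{lemJ}
We have $g(\alpha)/(2\alpha)\le J(\alpha)\le4/\alpha^2$ and $\liminf_{\alpha'\downarrow\alpha}J(\alpha')\ge J(\alpha)$. Moreover, $J(\alpha)\sim8/\log\frac1{1-\alpha}$ as $\alpha\to1$. In particular, $J(\alpha)\ge c/\log\frac e{1-\alpha}$ for $0<\alpha<1$.
\end{lemma}

\section{A deterministic energy estimate}\label{secen}

In this section $0<\alpha<1$ and $J=J(\alpha)$.

\begin{proposition}\label{propen}
Let $y\ge1$ and $h\ge0$ be Lipschitz functions on a disc $B$, with $h$ compactly supported in $B$. Assume that, in the sense of distributions,
\begin{equation}\label{eqadm}
\Delta h+2\alpha=2-\Delta y\ge0\qquad\text{in }\{h>0\}.
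\end{equation}
If $h(z_0)>\tau>0$ at a point with $d(z_0,\partial B)^2>J\tau/(1-\alpha)$, then
\[\ic(y):=\frac1{2\pi}\int_B\big(|\nabla y|^2+4y\big)\,dA\ge J\tau^2.\]
\end{proposition}

The one-dimensional problem \eqref{eqJ} enters through the following lemma.

\begin{lemma}\label{lemsym}
Let $\psi\in C^1_c(\cc)\cap W^{2,2}(\cc)$ be nonnegative and let $\Omega=\{\psi>0\}$. Let $n:\Omega\to(0,1]$ be measurable with $\inf n>0$. Assume that $\Delta\psi=g(n)1_\Omega-\varphi$, where $\varphi\ge0$ and $\int\varphi\,dA=2\pi\Gamma_0$. Then
\[\frac1\pi\int_\Omega(\alpha-n)\psi\,dA\le\frac{\Gamma_0^2}{4J}.\]
\end{lemma}

\begin{proof}
Let $X=|\Omega|/2\pi$ and let $\Psi:[0,X]\to[0,\infty)$ be the decreasing rearrangement of $\psi$ with respect to $dA/2\pi$. It is absolutely continuous, because symmetrisation preserves Lipschitz functions, and $\Psi(X)=0$. Let $\bar n(x)$ and $\bar\gamma(x)$ be the conditional expectations of $n$ and $g(n)$ given $\psi=\Psi(x)$, for normalised area on $\Omega$. By convexity, $\bar\gamma\ge g(\bar n)$. Put
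\[\Gamma(x)=\int_x^X\bar\gamma,\qquad M(x)=\int_0^x(\alpha-\bar n).\]
Since $\int\Delta\psi\,dA=0$, we have $\Gamma(0)=\Gamma_0$.

For almost every level $\ell>0$, the coarea formula, the Cauchy--Schwarz inequality and the isoperimetric inequality show that the area $a(\ell)$ of $\{\psi>\ell\}$ satisfies $4\pi a(\ell)\le-a'(\ell)\int_{\{\psi>\ell\}}(-\Delta\psi)\,dA$, see \cite{Ta}. Hence, for almost every $x$ with $\Psi'(x)\ne0$,
\[-2x\Psi'(x)\le\frac1{2\pi}\int_{\{\psi>\Psi(x)\}}(-\Delta\psi)\,dA\le\Gamma_0-\int_0^x\bar\gamma=\Gamma(x).\]
It follows that
\begin{equation}\label{eqtal}
\frac1\pi\int_\Omega(\alpha-n)\psi\,dA=2\int_0^X\Psi M'=-2\int_0^X\Psi'M\le\int_0^X\Gamma(x)M_+(x)\frac{dx}x.
\end{equation}

We may assume that $M_+\not\equiv0$. Let $X_1=\sup\{x:M(x)>0\}$. On $[0,X_1]$ define $\tilde n=\bar n$ where $M>0$, and $\tilde n=\alpha$ elsewhere. Then $\int_0^x(\alpha-\tilde n)=M_+(x)$, so $\tilde n$ is an $\alpha$-profile with $H(x)=\int_x^{X_1}M_+(u)\,du/u$. Almost everywhere on $\{M=0\}$ we have $\bar n=\alpha$. On each component of $\{M<0\}\cap[0,X_1]$, the function $H$ is constant and $\bar n$ has mean $\alpha$. Jensen's inequality and \eqref{eqhom} therefore give
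\[\int_0^{X_1}H\bar\gamma\ge\int_0^{X_1}Hg(\bar n)\ge\int_0^{X_1}Hg(\tilde n)\ge JH(0)^2.\]
The right-hand side of \eqref{eqtal} equals
\[-\int_0^{X_1}\Gamma H'=\Gamma_0H(0)-\int_0^{X_1}H\bar\gamma\le\Gamma_0H(0)-JH(0)^2\le\frac{\Gamma_0^2}{4J}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propen}]
Integrals are over $B$ with respect to area.

\textbf{Part 1. A family of lower bounds.} Let $k\ge2$ be a Lipschitz function. We integrate the inequality $2kh\le k^2h$ against the positive measure in \eqref{eqadm}, using one expression for this measure on each side:
\[\int\big(4kh+2\nabla(kh)\cdot\nabla y\big)\le\int\big(2\alpha k^2h-\nabla(k^2h)\cdot\nabla h\big).\]
To justify this, use $2k(h-\eps)_+$ and $k^2(h-\eps)_+$ as test functions and let $\eps\to0$. By the identity $\nabla(k^2h)\cdot\nabla h=|\nabla(kh)|^2-h^2|\nabla k|^2$, we obtain
\[2\pi\ic(y)\ge\int\big(|\nabla(y+kh)|^2-h^2|\nabla k|^2+4(y+kh)-2\alpha k^2h\big).\]
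Put $s=h+y/k\ge h$. Replacing $h$ by $s$ in the two negative terms and using the same identity for $s$,
\begin{equation}\label{eqtest}
2\pi\ic(y)\ge\int\big(\nabla(k^2s)\cdot\nabla s+4ks-2\alpha k^2s\big).
\end{equation}

\textbf{Part 2. An auxiliary equation.} For $\xi>0$, let $k(z,\xi)$ be the positive root of $k^2h(z)+ky(z)=\xi$. It increases with $\xi$, is at most $\xi$, and equals $2$ at $\xi=\theta(z):=4h(z)+2y(z)$. Let $G(z,\cdot)$ be the convex function that vanishes on $(-\infty,0]$ and has derivative $4(1-\alpha)$ on $(0,\theta(z))$ and $2k(z,\xi)$ on $(\theta(z),\infty)$. Let $\varphi$ be a multiple of the indicator of a disc centred at $z_0$, with $\int\varphi=4\pi J\tau$. We take this disc so small that $h>\tau$ and $\varphi>4$ on it.

Let $\psi$ minimise the coercive convex functional $\int(\frac12|\nabla\psi|^2+G(z,\psi)-\varphi\psi)$ on $W^{1,2}_0(B)$. Since $\psi\mapsto\int G(z,\psi)$ is convex and continuous on $L^2(B)$,
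\[\Delta\psi=\gamma-\varphi,\qquad\text{where }\gamma(z)\in\partial_\xi G(z,\psi(z))\text{ almost everywhere}.\]
As $0\le\gamma\le4+2|\psi|$, we get $\psi\in W^{2,q}(B)$ for all $q<\infty$. So $\psi\in C^1(\overline B)$ and $\gamma$ is bounded. On $\{\psi<0\}$ the function $\psi$ is superharmonic, and hence $\psi\ge0$.

Let $\varrho^2=J\tau/(1-\alpha)$. The equation $\Delta\psi_0=4(1-\alpha)1_{B_\varrho(z_0)}-\varphi$ has a nonnegative solution which is radial about $z_0$ and vanishes outside $B_\varrho(z_0)$. On $\{\psi>\psi_0\}$ we have $\gamma\ge4(1-\alpha)$, so $\psi-\psi_0$ is subharmonic there. Thus $\psi\le\psi_0$, and $\psi$ has compact support in $B$.

Almost everywhere on $\{\psi=0\}$ we have $\Delta\psi=0$, that is, $\varphi=\gamma\le4$. This forces $\gamma=0$ there. On $\Omega=\{\psi>0\}$ define $n$ by $g(n)=\gamma$. Then Lemma \ref{lemsym} applies, with $\Gamma_0=2J\tau$.

\textbf{Part 3. The choice of $k$.} Let $w=(\theta-\psi)_+$ and $k(z)=k(z,\psi(z)+w(z))\ge2$. This function is Lipschitz because $y\ge1$, and $k^2s=\psi+w$. On $\{w>0\}$ we have $k=2$ and $s=(\psi+w)/4$. Therefore
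\[\nabla(k^2s)\cdot\nabla s=\nabla\psi\cdot\nabla(s+w/4)+|\nabla w|^2/4.\]
Integrating by parts in \eqref{eqtest} and using $s\ge h$, we get
\[2\pi\ic(y)\ge\int\varphi h+\int E,\qquad E=4ks-2\alpha k^2s-\gamma(s+w/4).\]
Outside $\Omega$ we have $E=8(1-\alpha)s\ge0$. In $\Omega$ there are three cases:
\begin{itemize}
\item if $\psi>\theta$, then $w=0$, $s=\psi/k^2$, $\gamma=2k$ and $n=1/k$;
\item if $\psi=\theta$, then $w=0$, $k=2$, $s=\psi/4$ and $\gamma=8(1-n)$;
\item if $\psi<\theta$, then $k=2$, $s=(\psi+w)/4$, $\gamma=4(1-\alpha)$ and $n=(1+\alpha)/2$.
\end{itemize}
In each case $E=2(n-\alpha)\psi$. By Lemma \ref{lemsym}, $\ic(y)\ge\Gamma_0\tau-\Gamma_0^2/(4J)=J\tau^2$.
\end{proof}

\section{Local sampling estimates for the GEF}\label{secbad}

Constants in this section are absolute. For $t>1$ put $\rho=t^{3/4}$. We call $b\in\cc$ \emph{$t$-bad} if there is an entire function $f$ with
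\begin{equation}\label{eqbad}
\sup_{B_1(b)}f^*\ge e^t,\qquad f^*\le e^{2t}\text{ on }B_{2\rho}(b),\qquad f^*\le1\text{ on }\zc\cap B_{2\rho}(b).
\end{equation}

\begin{proposition}\label{propbad}
Let $0<\alpha<1$, $t\ge C\alpha^{-3}(1-\alpha)^{-2}$ and $\alpha'=\alpha+6t^{-1/2}$. Then
\[\pp(b\text{ is $t$-bad})\le\exp\big(-J(\alpha')(t-3)^2+Ct^{5/3}\log t\big)+\exp(-ct^{7/3}).\]
\end{proposition}

Note that $\alpha'\le(1+\alpha)/2$. By translation invariance we take $b=0$. Let $N=\lceil t^{5/3}\rceil$, and let $z_1,\dots,z_N$ be the zeroes, in random order, of $P(z)=\sum_{j\le N}\zeta_jz^j/\sqrt{j!}$. We first compare them with the zeroes of $F$.

\begin{lemma}\label{lemtrunc}
Outside an event of probability $e^{-ct^{7/3}}$, every $z_i$ with $|z_i|\le\rho+1$ is within $\eta=e^{-3t}$ of $\zc$.
\end{lemma}

\begin{proof}
Outside an event of probability $e^{-cN^2}$ we have $F^\sharp\le N$ on $B_{2\rho}$, by \eqref{eqsup}, and $|\zeta_j|\le j$ for all $j>N$. Since $N/\rho^2$ is large, the latter gives $|F-P|\le e^{-N}$ on $B_{2\rho}$.

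Suppose that $|z_i|\le\rho+1$ and that $F$ has no zero in $B_\eta(z_i)$. Then $\log(2N/|\tc_{z_i}F|)$ is positive and harmonic on $B_\eta$, and it is at least $N$ at the origin. By Harnack's inequality, $F^\sharp\le2Ne^{-N/3}$ on $B_{\eta/2}(z_i)$. This disc contains $B_{\eta/4}(a)$ for some $a\in\frac\eta4\zz^2\cap B_{2\rho}$. Cauchy's estimates give
\[|\zeta_j(a)|\le4N\sqrt{j!}\,(4/\eta)^je^{-N/3}\le e^{-N/6},\qquad0\le j\le N/(30t).\]
For a fixed $a$ this has probability at most $e^{-N^2/(90t)}$, and there are at most $e^{Ct}$ choices of $a$.
\end{proof}

Write $Q(z)=\prod_i(z-z_i)$, $V=\prod_{i<j}|z_i-z_j|$ and $s_i=\min\{1,\min_{j\ne i}|z_i-z_j|\}$. Let $\|Q\|_2$ be the norm in $\fc^2$ (with weight $e^{-|z|^2}$), so that $|Q(z)|\le\|Q\|_2e^{|z|^2/2}$. The map from $(a,z_1,\dots,z_N)$ to the coefficients of $P=aQ$ has real Jacobian $|a|^{2N}V^2$. Integrating out $a$ gives the well-known joint density of the zeroes,
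\begin{equation}\label{eqdens}
\mathfrak p(z_1,\dots,z_N)=\pi^{-N}\Big(\prod_{j\le N}j!\Big)V^2\,\|Q\|_2^{-2N-2}.
\end{equation}
Let $\mathcal G$ be the set of configurations with $s_i\ge e^{-N^3}$ and $|z_i|\le e^{N^3}$ for all $i$.

\begin{lemma}\label{lemvol}
We have $\int_{\mathcal G^c}\mathfrak p\,dA^N\le e^{-N^3}$ and $\int_{\mathcal G}\|Q\|_2^{-2}\prod_is_i^{-1}\,dA^N\le e^{CN\log N}$.
\end{lemma}

\begin{proof}
Jensen's formula on the unit circle gives $\|Q\|_2\ge C^{-N}\prod_i(1+|z_i|)$. Also, $V\le\min_is_i\cdot\prod_i(1+|z_i|)^{N-1}$. Hence
\[\mathfrak p\le e^{CN^2\log N}\min_is_i^2\cdot\prod_i(1+|z_i|)^{-4},\]
which implies the first bound.

For the second, join each point to its nearest neighbour. For almost every configuration this produces one of at most $N^N$ forests, and each edge is chosen by at most two points. Thus $\prod_is_i^{-1}$ is at most the product of $\min\{1,|z_i-z_j|\}^{-2}$ over the edges. Fix the forest and integrate against $\prod_i(1+|z_i|)^{-2}$, removing one leaf or isolated vertex at a time. Under the restrictions defining $\mathcal G$, each integration contributes at most $CN^3$.
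\end{proof}

\begin{proof}[Proof of Proposition \ref{propbad}]
Suppose that $f$ satisfies \eqref{eqbad} and that the conclusion of Lemma \ref{lemtrunc} holds. By \eqref{eqloc}, $f^*(z_i)\le2$ whenever $|z_i|\le\rho+1$. We claim that this forces
\begin{equation}\label{eqclaim}
\mathfrak p(z_1,\dots,z_N)\le e^{-J(\alpha')(t-3)^2+CN\log N}\,\|Q\|_2^{-2}\prod_is_i^{-1}.
\end{equation}
The proposition then follows from Lemma \ref{lemvol}, by integrating $\mathfrak p$ over the set where \eqref{eqclaim} holds.

\textbf{Part 1. The function $y$.} Call $i$ \emph{matched} if $f$ has a zero in $B_{s_i/N}(z_i)$, and let $c_i$ be such a zero. For unmatched $i$ let $c_i=z_i$. Let $\mu_i$ be the uniform probability measure on the circle of centre $c_i$ and radius $r_i=s_i/N^2$. These circles lie in the pairwise disjoint discs $B_{s_i/3}(z_i)$. The logarithmic potential of $\mu=\sum_i\mu_i$ is
\[U(z)=\sum_i\log\max\{|z-c_i|,r_i\}.\]
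Outside the discs $B_{s_i/3}(z_i)$ we have $r_i\le|z-c_i|\le(1+3/N)|z-z_i|$ for every $i$, so $U-|z|^2/2\le\log\|Q\|_2+3$. Inside $B_{s_i/3}(z_i)$ we apply the maximum principle to the subharmonic function $U-|z|^2/2+|z-z_i|^2/2$. It follows that
\[y:=|z|^2/2-U+\log\|Q\|_2+5\ge1\quad\text{on }\cc,\qquad 2-\Delta y=2\pi\mu.\]

\textbf{Part 2. The function $h$.} Put
\[u(z)=\log|f(z)|-\frac{\alpha'|z|^2}2+\sum_{i\text{ matched}}\Big(\log\frac{r_i}{|z-c_i|}\Big)_+,\]
and let $h=(u-2)_+$ on $B_\rho$ and $h=0$ elsewhere. The function $e^u$ is locally Lipschitz, since $f(c_i)=0$ for matched $i$. By \eqref{eqbad} and Schwarz's lemma for $\tc_{c_i}f$, we have $u(z)\le2t+1-3t^{-1/2}|z|^2$ on $B_\rho$. This is negative near $\partial B_\rho$, so $h$ is Lipschitz with compact support. Moreover, $h>t-3$ at some point of $B_1$.

Suppose that $i$ is unmatched and its circle meets $B_\rho$. Then $2t+1-\log|\tc_{z_i}f|$ is positive and harmonic on $B_{s_i/N}$, and at least $2t$ at the origin. By Harnack's inequality it is at least $2t(1-2/N)$ on $\partial B_{r_i}$. Thus $u\le1+4t/N\le2$ on the circle, and $h$ vanishes there. Also, $u=-\infty$ at every zero of $f$ that remains after the matched $c_i$ are removed once each. Hence
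\[\Delta h+2\alpha'=2\pi\mu\qquad\text{in }\{h>0\}.\]

Take $B=B_{\sqrt N}$. By Lemma \ref{lemJ} and the assumption on $t$, we have $(\sqrt N-1)^2>J(\alpha')t/(1-\alpha')$. So Proposition \ref{propen} gives $\ic(y)\ge J(\alpha')(t-3)^2$.

\textbf{Part 3. Energy and density.} The measure $\sigma=\pi^{-1}1_B\,dA$ has mass $N$. Its potential is $U^\sigma=\frac12(|z|^2+N\log N-N)$ on $B$. Therefore $\nabla y=\nabla(U^\sigma-U)$ on $B$, and
\begin{align*}
\ic(y)&\le\frac1{2\pi}\int_\cc|\nabla(U-U^\sigma)|^2\,dA+2\int y\,d\sigma
=-\int U\,d\mu+2\int(U+y)\,d\sigma-\int U^\sigma d\sigma\\
&=-\int U\,d\mu+2N\log\|Q\|_2-\tfrac12N^2\log N+\tfrac34N^2+10N.
\end{align*}
Since $|c_i-c_j|=(1+O(1/N))|z_i-z_j|$,
\[\int U\,d\mu=\sum_{i\ne j}\log|c_i-c_j|+\sum_i\log r_i=\log V^2+\sum_i\log s_i+O(N\log N).\]
Finally, $\log\prod_{j\le N}j!=\frac12N^2\log N-\frac34N^2+O(N\log N)$. Inserting these relations in \eqref{eqdens} proves \eqref{eqclaim}.
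\end{proof}

\section{Clusters of zeroes}\label{secclu}

We now show that the rate $J=J(\alpha)$ is attained.

\begin{proposition}\label{propclu}
Let $0<\alpha<1$, $0<p<\infty$ and $0<\eps<1/4$. Let $t$ be sufficiently large and $1\le R\le e^{t^3}$. With probability at least
\[1-\exp\big(-R^2e^{-(J+3\eps)t^2}\big)-e^{-t^3},\]
there are $b\in B_R$ and $f\in\fc^p_\alpha$ such that
\begin{equation}\label{eqext}
f^*(b)\ge e^t/4,\qquad\sum_{\lambda\in\zc}(1+|\lambda-b|)f^*(\lambda)^p\le e^{2p\eps t}.
\end{equation}
\end{proposition}

\begin{proof}
Fix an $\alpha$-profile with $H(0)=1$ and $\int Hg(n)\le J+\eps$, and then a large integer $K$. Constants may depend on $\alpha,p,\eps$ and the profile; dependence on $K$ is shown by a subscript. Put $\varrho=\sqrt{2Xt}$ and
\[h(z)=tH(|z|^2/2t),\qquad n_t(z)=n(|z|^2/2t),\qquad |z|\le\varrho,\]
with $h=0$ and $n_t=1$ elsewhere. Note that $0\le h\le t$ and $|\nabla h|\le C\sqrt t$.

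Tile the plane by a grid of squares $S_a$ of area $\pi(K+1)$, indexed by their centres $a\in\Lambda$, with a corner at the origin. Let $n_a$ be the mean of $n_t$ on $S_a$, and let $d_a=\lfloor K(1-n_a)\rfloor<K$. The set $\Lambda_0=\{a:d_a\ge1\}$ has at most $Ct/K$ points. For $a\in\Lambda_0$ put
\[m_a=\min\{2d_a,K\},\qquad r_a=\exp\Big(-\frac{h(a)}{m_a-d_a}\Big).\]
For $b\in\cc$ and $\ell\ge1$, let $E_b(\ell)$ be the event that
\[|\zeta_0(b)|\ge1/\ell,\qquad|\zeta_j(b+a)|\le\ell\,r_a^{m_a-j}\quad\text{for all }a\in\Lambda_0,\ 0\le j<m_a.\]

\textbf{Part 1. The probability of $E_0(1)$.} The \v Sid\'ak inequality \cite{Si} states that $\pp(\bigcap_i\{|Y_i|\le y_i\})\ge\prod_i\pp(|Y_i|\le y_i)$ for every centred real Gaussian vector $(Y_i)$. Applied to real and imaginary parts, it shows that the conditions at the points of $\Lambda_0$ hold with probability at least
\[\exp\Big(-Ct-\sum_{a\in\Lambda_0}\frac{m_a(m_a+1)}{m_a-d_a}h(a)\Big).\]
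If $m_a=2d_a$, the fraction equals $4d_a+2\le4K(1-n_a)+2$. Otherwise $n_a<1/2$, $m_a=K$ and $m_a-d_a\ge Kn_a$. Since $g(n)\ge8(1-n)$, in both cases the fraction is at most
\[\tfrac12(K+1)g(n_a)+2\le\frac1{2\pi}\int_{S_a}g(n_t)\,dA+2.\]
Hence the sum is at most $t^2\int Hg(n)+Ct^2/K+C_Kt^{3/2}$.

To add the condition at the origin, let $\Sigma$ be the $K$-th power of the Weierstrass sigma function, translated so that its zero set is $\Lambda$. Then $\log|\Sigma(z)|\le\frac K{2(K+1)}|z|^2+C_K(1+|z|)$, so we may normalise $\Sigma$ to be a unit vector of $\fc^2$. Write $F=\xi\Sigma+\widetilde F$, with $\xi$ a standard complex Gaussian independent of $\widetilde F$. The variables $\zeta_j(a)$ with $a\in\Lambda$ and $j<K$ depend only on $\widetilde F$. Since $\Sigma(0)\ne0$, the conditional probability of $|F(0)|\ge1$ given $\widetilde F$ is at least $c_K$. Taking $K$ and then $t$ large,
\begin{equation}\label{eqE}
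\pp(E_b(1))=\pp(E_0(1))\ge e^{-(J+2\eps)t^2}.
\end{equation}

\textbf{Part 2. The function $f$.} We prove \eqref{eqext} assuming that $E_b(3)$ holds and that $F^\sharp(z)\le t^2+|z-b|$ for all $z$. After a shift, $b=0$. Let
\[D(z)=e^{-t}\prod_{a\in\Lambda_0}(1-z/a)^{d_a},\qquad W(z)=\frac1\pi\int_\cc\log\frac{|z-w|}{\sqrt t}\,(1-n_t(w))\,dA(w).\]
The function $W$ is radial with $\Delta W=2(1-n_t)$, and $\Delta h=2(n_t-\alpha)$ on $B_\varrho$. So $W(z)-W(0)=(1-\alpha)|z|^2/2+t-h(z)$ for $|z|\le\varrho$. For $z\in S_a$ with $|z|\le\varrho$,
\[\Big|\sum_{a'\ne a}d_{a'}\log\frac{|z-a'|}{\sqrt t}-W(z)\Big|\le\frac{Ct}K+C_K\sqrt t.\]
Indeed, omitting $S_a$ and replacing each other logarithm by its mean over $S_{a'}$ costs $C_K\sqrt t$ in total. Next, $d_{a'}$ differs from $\frac1\pi\int_{S_{a'}}(1-n_t)\,dA$ by at most $2$, and both vanish unless $S_{a'}$ meets $B_\varrho$. This costs at most $\frac CK\int_{B_{2\varrho}}\big|\log\frac{|z-w|}{\sqrt t}\big|\,dA(w)\le Ct/K$.

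Using this estimate at $z$ and at $0$, we obtain for large $K$ and $t$
\begin{equation}\label{eqquot}
(F/D)^*(z)\le e^{\eps t/2}\,F^\sharp(z)\,e^{h(z)}|z-a|^{-d_a},\qquad z\in S_a,\ |z|\le\varrho.
\end{equation}
Let $\chi=\chi_0\prod_{a\in\Lambda_0}\chi_a$ be a product of smooth cut-offs with values in $[0,1]$. Here $\chi_0=1$ on $B_{\varrho-1}$, $\chi_0=0$ outside $B_\varrho$ and $|\nabla\chi_0|\le C$, while $\chi_a=0$ on $B_{r_a/2}(a)$, $\chi_a=1$ outside $B_{r_a}(a)$ and $|\nabla\chi_a|\le C/r_a$.

Suppose that $\nabla\chi(z)\ne0$. If $r_a/2\le|z-a|\le r_a$ for some $a\in\Lambda_0$, then $F^\sharp(z)\le C_Kt^2r_a^{m_a}$. This follows from the Taylor series of $\tc_aF$, using $E_0(3)$ for $j<m_a$ and Cauchy's estimates on $B_2$ for $j\ge m_a$. Recall also that $r_a^{m_a-d_a}e^{h(a)}=1$. In the remaining case $|z|\ge\varrho-1$, so $h(z)\le C\sqrt t$, and $|z-a|\ge r_a\ge e^{-C_K\sqrt t}$ if $z\in S_a$ with $a\in\Lambda_0$. In both cases \eqref{eqquot} gives $(F/D)^*(z)\le e^{\eps t/2+C_K\sqrt t}$.

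Apply \eqref{eqdbar} to $\Phi=\chi F/D$. Since $\int|\nabla\chi(w)||z-w|^{-1}dA(w)\le Ct$,
\[v^*(z)\le\exp\big(\eps t-\tfrac\alpha2(|z|-\varrho)_+^2\big).\]
So $f=\Phi-v$ belongs to $\fc^p_\alpha$, and $|f(0)|\ge e^t/3-e^{\eps t}\ge e^t/4$. On $\zc$ we have $f=-v$. By Jensen's formula, $F$ has at most $Cr^2$ zeroes in $B_r$ for $r\ge\varrho$. This proves \eqref{eqext}.

\textbf{Part 3. Many trials.} We use a simple form of almost independence (cf.\ \cite{NaSo}). Let $b$ range over $3t^2\zz^2\cap B_R$, which has between $cR^2/t^4$ and $CR^2$ points. Realise $F(z)$ as the integral of $\pi^{-1/2}e^{z\bar w-|w|^2/2}$ against complex white noise in $w$. Then $\zeta_j(a)$ is the integral of a kernel of modulus $(\pi j!)^{-1/2}|w-a|^je^{-|w-a|^2/2}$.

Define $\widetilde E_b(\ell)$ like $E_b(\ell)$, but with the noise restricted to $B_{t^2}(b)$. These events are independent. The restriction changes each relevant variable by a Gaussian of variance at most $e^{-t^4/2}$. Outside an event of probability $e^{-ct^4}$, all these changes are at most $e^{-t^2}$ and, by \eqref{eqsup}, $F^\sharp(z)\le t^2+|z-b|$ for all $z$ and all our points $b$. Since $r_a^{m_a}\ge e^{-Kt}$, outside this event we have $E_b(1)\subseteq\widetilde E_b(2)\subseteq E_b(3)$. By \eqref{eqE}, $\pp(\widetilde E_b(2))\ge\frac12e^{-(J+2\eps)t^2}$. Independence and Part 2 finish the proof.
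\end{proof}

\section{Proof of Theorem \ref{teomain}}\label{secmain}

\begin{proof}[Proof of the upper bound in (a), and of (c)]
In case (a) fix $\kappa_L<\kappa'<\kappa$, and in case (c) let $\kappa'=\kappa/2$. Put $t(z)=\kappa'\sqrt{\log(|z|+R)}$. In both cases we may assume that $R$ and $t(0)$ are large and that $\kappa'\le\log R$. Then $|t(z)-t(b)|\le1$ whenever $|z-b|\le t(b)$.

Suppose that no $b\in\zz^2$ is $t(b)$-bad. For $f\in\fc_\alpha^p$ let $m_b=\sup_{B_1(b)}(f^*)^p$. Then $\|f\|^p\le C_p\sum_bm_b$, and this sum is finite by \eqref{eqloc}. No multiple of $f$ satisfies \eqref{eqbad}, so
\[m_b\le e^{pt(b)}\sum_{\substack{\lambda\in\zc\\|\lambda-b|\le t(b)}}f^*(\lambda)^p+e^{-pt(b)}\sum_{\substack{b'\in\zz^2\\|b'-b|\le t(b)}}m_{b'}.\]
Summing over $b$,
\[\sum_bm_b\le C_p\sum_{\lambda\in\zc}t(\lambda)^2e^{pt(\lambda)}f^*(\lambda)^p+C_p\sum_bt(b)^2e^{-pt(b)}m_b.\]
The last term is at most $\frac12\sum_bm_b$. Since $\kappa'<\kappa$, for large $R$ we have $C_pt(\lambda)^2e^{pt(\lambda)}\le\omega(\sqrt\alpha|\lambda|+R)$, and in case (c) the threshold for $R$ depends only on $p$. So \eqref{eqmain} holds with $C'=1$.

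In case (a), Proposition \ref{propbad} and Lemma \ref{lemJ} bound the probability that some $b$ is $t(b)$-bad by
\[\sum_{b\in\zz^2}(|b|+R)^{-J(\alpha)\kappa'^2+o(1)}=R^{2-2\kappa'^2/\kappa_L^2+o(1)},\]
and we let $\kappa'\to\kappa$. In case (c) we have $t(b)\ge C(1-\alpha)^{-2}$. The same two results show that $b$ is $t(b)$-bad with probability at most
\[\exp\Big(-ct(b)^2\big/\log\tfrac e{L-1}\Big)\le(|b|+R)^{-4}.\]
The sum of these bounds is at most $1/R$.
\end{proof}

\begin{proof}[Proof of the lower bound in (a), and of (b)]
Apply Proposition \ref{propclu} with $t=\kappa\sqrt{\log R}/(1-3\eps)$, so that $\omega(R)=e^{p(1-3\eps)t}$. As $\omega(r)/r$ decreases for large $r$, we have $\omega(|\lambda|+R)\le2(1+|\lambda-b|)\omega(R)$ for $b\in B_R$. By \eqref{eqext} and \eqref{eqloc}, there is $f\ne0$ with
\[\sum_{\lambda\in\zc}\omega(\sqrt\alpha|\lambda|+R)f^*(\lambda)^p\le Ce^{-p\eps t}\|f\|^p\]
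with probability at least $1-\exp(-R^{\delta})-e^{-t^3}$, where
\[\delta=2-\frac{(J(\alpha)+3\eps)\kappa^2}{(1-3\eps)^2}.\]
Note that $e^{-t^3}$ decays faster than any power of $R$, and that $\delta\to2-2\kappa^2/\kappa_L^2$ as $\eps\to0$. If $\kappa>\kappa_L$, this gives the lower bound in (a). If $\kappa<\kappa_L$, then $\delta>0$ for small $\eps$, and the probability tends to $1$ as $R\to\infty$. The right-hand side of \eqref{eqmain} increases with $C'$ and $R$, so (b) follows.
\end{proof}

\section{The critical intensity}\label{seccrit}

Here $\alpha=1$, so $F^*=F^\sharp$. The letters $r,s$ range over $1,2,4,\dots$, and $A_r=\{r\le1+|z|<2r\}$. We write $Y\lesssim Y'$ if for each $\eps>0$ we have $Y\le Cr^\eps Y'$, where the random finite constant $C$ does not depend on $r$, $z$ or $f$. The following facts hold almost surely.
\begin{enumerate}[label=(\Roman*)]
\item\label{I} On $B_{10r}$ we have $F^*\lesssim1$, and each unit disc there contains $\lesssim1$ zeroes. Indeed, on a fixed unit disc both quantities have exponential tails (by Jensen's formula for the second), and the Borel--Cantelli lemma applies.
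\item\label{II} For $\lambda\in\zc$ let $D_\lambda=|F'(\lambda)|e^{-|\lambda|^2/2}$. For $1\le q\le\infty$, the $\ell^q$ norm of $(1/D_\lambda)_{|\lambda|\le4r}$ is $\lesssim r^{\max\{2/q,1/2\}}$. Indeed, for $q<4$ the Kac--Rice formula gives $\ee\sum_{|\lambda|\le r}D_\lambda^{-q}=r^2\,\ee|\zeta_1|^{2-q}<\infty$, and we use Markov's inequality and Borel--Cantelli. For $q\ge4$ we use the monotonicity of the norms.
\item\label{III} For $q=-1$ and $q=p$, the mean of $(F^*)^q$ over $B_r$ has a positive finite limit, by Wiener's ergodic theorem.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{teocrit}]
\textbf{Part 1. An interpolation formula.} As in \cite{SeWa,BMS} we use Lagrange interpolation, now with $F$ itself as the generating function. Let $m=\lfloor2/p\rfloor$ and $\vartheta=m+1-2/p\in(0,1]$. To prove sufficiency we may take $\beta=\beta_p+p\delta$ with $0<\delta<\vartheta$. Let $f\in\fc^p$ satisfy $\sum_\zc(1+|\lambda|)^\beta f^*(\lambda)^p\le1$, and put $a_\lambda=f(\lambda)/F'(\lambda)$. H\"older's inequality and \ref{II} give the first of the following bounds, and the second follows by summation:
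\begin{equation}\label{eqa}
\sum_{\lambda\in A_r}|a_\lambda|\lesssim r^{1-2/p-\delta},\qquad\sum_s\sum_{\lambda\in A_s}\frac{|\lambda^ma_\lambda|}{\max\{r,s\}}\lesssim r^{\vartheta-1-\delta}.
\end{equation}
So $S(z)=\sum_\zc\lambda^ma_\lambda/(z-\lambda)$ converges, and the mean of $|S|$ over $A_r$ tends to $0$. Since $f\in\fc^p$, the mean of $|z|^mf^*$ over $A_r$ also tends to $0$. By the Cauchy--Schwarz inequality and \ref{III}, so does the mean of $|z^mf/F|^{1/2}$. The function $z^mf/F-S$ is entire, and the square root of its modulus is subharmonic. It must therefore vanish, that is, $z^mf=FS$.

\textbf{Part 2. Sufficiency.} Let $z\in A_r$ with $r\ge2$. By \ref{I} and \eqref{eqloc}, $F^*(z)/|z-\lambda|\lesssim(1+|z-\lambda|)^{-1}$ for $\lambda\in\zc$. Using the second bound in \eqref{eqa} for the zeroes outside $A'=A_{r/2}\cup A_r\cup A_{2r}$, we get
\[f^*(z)\lesssim r^{-2/p-\delta}+T(z),\qquad T(z)=\sum_{\lambda\in A'}\frac{|a_\lambda|}{1+|z-\lambda|}.\]
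If $p\le2$, Minkowski's inequality and \eqref{eqa} give $\|T\|_{L^p(A_r)}\lesssim r^{-\delta}$. If $p>2$, we use H\"older's inequality with $\frac1p+\frac12+(\frac12-\frac1p)=1$:
\[T(z)\le\Big(\sum_{\lambda\in A'}\frac{f^*(\lambda)^p}{(1+|z-\lambda|)^2}\Big)^{\frac1p}\Big(\sum_{\lambda\in A'}D_\lambda^{-2}\Big)^{\frac12}\Big(\sum_{\lambda\in A'}\frac1{(1+|z-\lambda|)^2}\Big)^{\frac12-\frac1p}.\]
By \ref{I} and \ref{II}, $\|T\|_{L^p(A_r)}\lesssim r^{1-\beta/p}=r^{-\delta}$. Thus $\|f^*\|_{L^p(A_r)}\lesssim r^{-\delta}$ in both cases. Summing over $r\ge2$, and using subharmonicity for $A_1$, we obtain $\|f\|\le C$.

\textbf{Part 3. Necessity.} Suppose that \eqref{eqmain} holds; we may assume $\beta\ge0$. Take $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and apply \eqref{eqdbar} to $\Phi(z)=\chi(z/r)F(z)$. Then $v^*(z)\lesssim r^{-1}e^{-(|z|-2r)_+^2/4}$. By \ref{III}, $f=\Phi-v$ satisfies $\|f\|^p\ge cr^2$ for large $r$. Since $f=-v$ on $\zc$, the sum in \eqref{eqmain} is $\lesssim r^{\beta+2-p}$. Hence $\beta\ge p$.

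Next, by \cite[Theorem 2]{FeYa}, the smallest distance between zeroes of $F$ in $B_r$, multiplied by $r^{1/2}$, converges in distribution. So almost surely, for infinitely many $r$, each of the discs $B_r(3r)$, $B_r(-3r)$, $B_r(3ir)$ contains two zeroes at distance at most $r^{-1/2}\log r$. Choose $\lambda_1,\lambda_2,\lambda_3$, one from each pair. By \ref{I} and Schwarz's lemma, $D_{\lambda_j}\lesssim r^{-1/2}$. The function $f=F/\prod_j(z-\lambda_j)$ belongs to $\fc^p$, and $\|f\|^p\ge cr^{2-3p}$ by \ref{III}. It vanishes at all the other zeroes, so the sum in \eqref{eqmain} is $\lesssim r^{\beta-5p/2}$. Hence $\beta\ge2-p/2$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lemJ}}\label{app}

\begin{proof}
The profile $n=\alpha/2$ on $[0,2/\alpha]$ gives $J(\alpha)\le4/\alpha^2$. For any profile with $H(0)=1$, the bound $M(x)\le\alpha x$ gives $H(x)\ge1-\alpha x$ and $X\ge1/\alpha$. Since $M\ge0$, Jensen's inequality gives $\int_0^xg(n)\ge xg(\alpha)$. Therefore
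\[\int_0^XHg(n)\ge\alpha\int_0^{1/\alpha}\Big(\int_0^xg(n)\Big)dx\ge\frac{g(\alpha)}{2\alpha}.\]

From $g(n)\ge8(1-n)$ and an integration by parts,
\begin{equation}\label{eqdir}
\int_0^XHg(n)\ge8(1-\alpha)\int_0^XH+8\int_0^XxH'(x)^2\,dx,
\end{equation}
with equality if $n\ge1/2$. If $n$ is an $\alpha'$-profile and $\ell=\alpha/\alpha'<1$, then $\ell n$ is an $\alpha$-profile with associated function $\ell H$. The function $n\mapsto ng(n)$ is $8$-Lipschitz, so $\ell g(\ell n)\le g(n)+8(1-\ell)$. By \eqref{eqhom} for $\alpha$ and \eqref{eqdir} for $\alpha'$,
\[\ell^2J(\alpha)\le\Big(1+\frac{1-\ell}{1-\alpha'}\Big)J(\alpha').\]
This proves the statement about $\alpha'\downarrow\alpha$.

Finally, let $\delta=1-\alpha\to0$ and $m=1/\log(1/\delta)$. Take $X=m/\delta$, with $n=\alpha-1/4$ on $[0,4m]$ and $n=\alpha$ on $(4m,X]$. Then $M\le m$ and $H(0)=m+m\log\frac1{4\delta}\to1$. By the case of equality in \eqref{eqdir},
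\[\int_0^X Hg(n)\le8\delta mX+8mH(0)=(8+o(1))m.\]
Conversely, fix $0<\eta<1/2$ and a profile with $H(0)=1$ and $\int Hg(n)\le1$. Extend $H$ by zero. By \eqref{eqdir} we have $\int H\le1/\delta$, so $H(1/(\eta\delta))\le\eta$, while $H(\eta)\ge1-\eta$. The Cauchy--Schwarz inequality gives
\[\int_0^X xH'(x)^2\,dx\ge\frac{(1-2\eta)^2}{\log(1/(\eta^2\delta))}.\]
As $\eta$ is arbitrary, \eqref{eqdir} yields $J(\alpha)\ge(8-o(1))m$.
\end{proof}

\end{document}
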